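\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of stability for the 3D Kolmogorov flow]
{A short proof of enhanced dissipation and the transition threshold for the 3D Kolmogorov flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

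\begin{abstract}
We give a short, self-contained proof of two theorems of Li, Wei and Zhang on the 3D Kolmogorov flow: enhanced dissipation for the linearized Navier-Stokes equations, and nonlinear stability under $H^2$ perturbations of size $c\nu^{7/4}$. The linear theory rests on one elementary inequality for a three-term recurrence. It needs no wave operator, no analysis of the Rayleigh equation and no Gearhart-Pr\"uss theorem, and it removes a polynomial loss from the original decay estimate. We also correct a misstated amplification factor in the nonlinear theorem and show that the corrected factor is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\T_{2\pi}\times\T_{2\pi/k_f}\times\T_{2\pi}$, with coordinates $(x,y,z)$. The incompressible Navier-Stokes equations on $\Omega$, with viscosity $\nu>0$ and force $(\gamma\sin(k_fy),0,0)$, have the steady solution
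\[
U^*=(u(y),0,0),\qquad u(y)=\frac{\gamma}{\nu k_f^2}\sin(k_fy),
\]
known as the Kolmogorov flow. A perturbation $V=(v_1,v_2,v_3)$ of $U^*$ evolves by
\begin{equation}\label{eq:V}
(\pa_t+u\pa_x-\nu\Delta)V+(u'v_2,0,0)+\nabla P=-\cN,\qquad \dv V=0,\qquad V(0)=V_0,
\end{equation}
where $\cN=V\cdot\nabla V$. Eliminating the pressure, we obtain a triangular system for $\varphi=\Delta v_2$ and $\om_2=\pa_zv_1-\pa_xv_3$:
\begin{equation}\label{eq:OSS}
\left\{
\begin{aligned}
&(\pa_t+u\pa_x-\nu\Delta)\varphi+k_f^2u\,\pa_xv_2=\pa_y\dv\cN-\Delta\cN_2,\\
&(\pa_t+u\pa_x-\nu\Delta)\om_2+u'\pa_zv_2=\pa_x\cN_3-\pa_z\cN_1 .
\end{aligned}
\right.
\end{equation}
By the \emph{linearized system} we mean \eqref{eq:OSS} with $\cN=0$.

The transition threshold problem asks how small $V_0$ must be, in terms of $\nu$, for the flow to stay near the laminar state. See \cite{BGM,WZ2} for the 3D Couette flow. For the Kolmogorov flow there are two linear obstacles.

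The first obstacle is the nonlocal term in the equation for $\varphi$, which is already present in 2D. After the work of Beck and Wayne \cite{BW} and of Lin and Xu \cite{LX}, the optimal dissipation rate for this equation was reached in three ways:
\begin{itemize}
\item by a wave operator \cite{WZZ};
\item by resolvent estimates \cite{IMM,LWZ}, which \cite{LWZ} combines with the Gearhart-Pr\"uss type theorem of \cite{Wei};
\item by hypocoercivity with time-dependent weights \cite{WZ1}.
\end{itemize}
Finer 2D estimates appear in \cite{CJWZ}.

The second obstacle is the large coupling term $u'\pa_zv_2$, which exists only in 3D. Li, Wei and Zhang \cite{LWZ} removed it with a wave operator, whose construction and commutator bounds depend on the study of the Rayleigh equation in \cite{WZZ}. We know of no other treatment of this term for the Kolmogorov flow.

Our purpose is to prove both main theorems of \cite{LWZ} by an argument that overcomes the two obstacles at once. The first theorem concerns the linearized system. A hat denotes the Fourier coefficient in $(x,z)$ at $(k_1,k_3)\in\Z^2$, regarded as a function of $t$ and $y$. We write $\mathbb P_1$ for the mean in $y$ and $\mathbb Q_1=I-\mathbb P_1$.

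\begin{theorem}\label{thm:L}
Let $k_f\in(0,1]$. There are $c_2,c_3\in(0,1)$ and $C>0$, depending only on $k_f$, with the following property. Suppose $0<\nu<c_2|\gamma|^{1/2}$ and $k_1\neq0$, and put $a=c_3|k_1\gamma|^{1/2}+\nu(k_1^2+k_3^2)$. Then solutions of the linearized system obey, for all $t\ge0$:
\begin{itemize}
\item[1.] if $k_1^2+k_3^2>k_f^2$,
\begin{align*}
\|\hat\varphi(t)\|_{L^2}&\le Ce^{-at}\|\hat\varphi(0)\|_{L^2},\\
\|\hat\om_2(t)\|_{L^2}&\le Ce^{-at}\big(\|\hat\om_2(0)\|_{L^2}+|k_1|^{-1}\|\hat\varphi(0)\|_{L^2}\big);
\end{align*}
\item[2.] if $k_1^2+k_3^2=k_f^2=1$,
\begin{align*}
\|\mathbb Q_1\hat\varphi(t)\|_{L^2}&\le Ce^{-at}\|\mathbb Q_1\hat\varphi(0)\|_{L^2},\qquad
\|\hat\om_2(t)\|_{L^2}\le Ce^{-at}\|\hat\om_2(0)\|_{L^2},\\
\|\mathbb P_1\hat\varphi(t)\|_{L^2}&\le e^{-\nu t}\|\mathbb P_1\hat\varphi(0)\|_{L^2}
+Ce^{-\nu t}|\gamma|^{\frac16}\nu^{-\frac13}\|\mathbb Q_1\hat\varphi(0)\|_{L^2}.
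\end{align*}
\end{itemize}
\end{theorem}

The second theorem concerns the nonlinear problem. Let $P_0$ be the mean in $x$, and let $f_{\neq}=f-P_0f$.

\begin{theorem}\label{thm:NL}
Let $k_f\in(0,1)$. There are $c_2,c',c_4\in(0,1)$ and $C>0$, depending only on $k_f$, with the following property. If $0<\nu<c_2|\gamma|^{1/2}$ and $V_0$ is divergence free with $\|V_0\|_{H^2}\le c_4\nu^{\frac52}|\gamma|^{-\frac34}$, then \eqref{eq:V} has a global solution, and for all $t\ge0$
\begin{gather}
\|v_2\|_{H^2}+\|P_0v_3\|_{H^2}+e^{c'\sqrt{|\gamma|}\,t}\big(\|(\Delta v_2)_{\neq}\|_{L^2}+\|\pa_x\om_2\|_{L^2}\big)\le C\|V_0\|_{H^2},\label{eq:NL1}\\
\|V\|_{H^2}\le C|\gamma|\nu^{-2}\|V_0\|_{H^2}.\label{eq:NL2}
\end{gather}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item[1.] For $\gamma=\nu$ the smallness condition reads $\|V_0\|_{H^2}\le c_4\nu^{7/4}$.

\item[2.] Both theorems are slightly stronger than their counterparts in \cite{LWZ}. There the term $|k_1|^{-1}\|\hat\varphi(0)\|_{L^2}$ carries a factor $1+at$, the amplitude satisfies $|\gamma|<1$, and \eqref{eq:NL1} contains only the $H^1$ norm of $P_0v_3$.

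\item[3.] The arXiv version of \cite{LWZ} states \eqref{eq:NL2} with $|\gamma|^{1/4}\nu^{-1}$ in place of $|\gamma|\nu^{-2}$, although its proof yields $|\gamma|\nu^{-2}$. For $|\gamma|\lesssim\nu^{4/3}$ the printed bound follows from \eqref{eq:NL2}. For $|\gamma|\gg\nu^{4/3}$, which includes $\gamma=\nu\to0$, it is false, because \eqref{eq:NL2} is optimal. Indeed, for any constant $h\in(0,\nu]$,
\[
V=\Big(-\frac{\gamma h}{\nu k_f}\,{\rm Re}\Big[\frac{1-e^{-\beta t}}{\beta}e^{ik_fy}\Big],\,h,\,0\Big),\qquad \beta=\nu k_f^2+ihk_f,
\]
solves \eqref{eq:V} with $P=0$ and $V_0=(0,h,0)$. Since $|\beta|\le2\nu$, it satisfies $\lim_{t\to\infty}\|V(t)\|_{L^2}\ge c|\gamma|\nu^{-2}\|V_0\|_{H^2}$.
\end{itemize}

Apart from Sobolev inequalities and the standard local existence theory, everything we use is proved below. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $k_f$.

\section{Sketch of the proof and ideas}

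\subsection{The system in Fourier series}\label{sec:red}
Fix $(k_1,k_3)$ with $k_1\ne0$, and set
\[
A=\frac{k_1\gamma}{\nu k_f^2},\qquad \eps=\frac{\nu k_f^2}{|A|},\qquad \al=\frac{(k_1^2+k_3^2)^{1/2}}{k_f}\ge1,\qquad \kappa=\frac{k_3}{k_f}.
\]
Then
\begin{equation}\label{eq:scales}
|A|\eps=\nu k_f^2,\qquad |A|\sqrt\eps=|k_1\gamma|^{1/2},\qquad \eps\le\nu^2/|\gamma|,\qquad |\kappa|\le\al .
\end{equation}
Use the variables $s=|A|t$ and $Y=k_fy-\frac\pi2\sgn A$, and let $K=(\al^2-\pa_Y^2)^{-1}$. Since $\hat v_2=-k_f^{-2}K\hat\varphi$, the linearized system for $f=\hat\varphi$ and $g=k_1\hat\om_2$ becomes
\begin{equation}\label{eq:fg}
\left\{
\begin{aligned}
&\pa_sf+\eps(\al^2-\pa_Y^2)f+i\cos Y\,(1-K)f=0,\\
&\pa_sg+\eps(\al^2-\pa_Y^2)g+i\cos Y\,g=-i\kappa\sin Y\,Kf .
\end{aligned}
\right.
\end{equation}

We identify $f=\sum_mf_me^{imY}$ with the sequence $(f_m)_{m\in\Z}$. Up to the end of Section~\ref{sec:lin}, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2$. The operators $K$ and $b=1-K$ are diagonal, and multiplication by $\cos Y$ is the tridiagonal operator $J$:
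\[
K_m=\frac1{\al^2+m^2},\qquad b_m=1-K_m,\qquad (Jf)_m=\tfrac12(f_{m+1}+f_{m-1}).
\]
This tridiagonal form goes back to Meshalkin and Sinai \cite{MS}; see \cite{CJWZ,YWZ} for recent uses.

Put $b_*=1-k_f^2$ if $k_f<1$, and $b_*=\frac12$ if $k_f=1$. We call a sequence $b$ \emph{admissible} if
\begin{equation}\label{eq:adm}
b_*\le b_m\le1\quad\text{for all }m,\qquad b_m^{-1}\le1+m^{-2}\quad\text{for }m\ne0 .
\end{equation}
The sequence $b\equiv1$ is admissible. So is $b=1-K$ when $\al>1$, because $b_m^{-1}=1+(\al^2-1+m^2)^{-1}$. No other property of $b$ will be needed, so both equations in \eqref{eq:fg} can be treated together.

\subsection{Enhanced dissipation}
The energy estimate controls the dissipation of $f$. By the equation, it therefore controls $(\pa_s+iJb)f$ in the dual norm. We ask what these two quantities imply for an \emph{arbitrary} function $f$. This point of view comes from the work of Albritton, Beekie and Novack \cite{ABN} on passive scalars.

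At time frequency $\la$, the inviscid operator acts on $w=bf$ as a discrete Schr\"odinger operator, with a nonnegative potential bounded by $2|\la|m^{-2}$. Let $\theta^2$ be a regularized distance from $\la$ to $\pm1$. For $|m|\gtrsim1/\theta$ the potential is a summable perturbation, which we handle with the Pr\"ufer amplitude familiar from spectral theory \cite{KLS}. For $|m|\lesssim1/\theta$ its sign gives a maximum principle. The outcome is Proposition~\ref{prop:key}. One of its three bounds gives the decay rate $\sqrt\eps$.

The other two are smoothing estimates in the sense of Kato \cite{Kato}; related space-time bounds for the 2D problem are in \cite{CJWZ}. They control the nonlocal flow with the weight $\theta$, and $\sin Y$ times the passive scalar flow with the weight $\theta^{-1}$. When the coupling term is tested against a backward passive scalar, the two weights cancel. What remains is a factor $\al^{-1}$, which compensates for $\kappa$. This cancellation replaces the wave operator.

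\subsection{Nonlinear stability threshold}
As in \cite{LWZ}, we estimate $Z=((\Delta v_2)_{\neq},\pa_x\om_2)$ in a weighted space-time norm, and we let $\|V\|_{H^2}$ be much larger than the data. Two observations shorten the argument. The source in the equation for $Z$ involves only $\pa_x\cN$ and $\pa_z(\cN_2,\cN_3)_{\neq}$. Also, a single $H^2$ energy inequality for the whole of $V$ accounts for the lift-up effect. So we need no pressure estimates, no separate equations for $\Delta v_1$ and $\Delta v_3$, and no steady corrector.

\section{Resolvent estimate of the linearized operator}\label{sec:key}

In this section and the next, $\eps>0$, $\mu_0\ge\eps$ and $\al\ge1$ are parameters, and $b$ is any admissible sequence. We define
\[
\mu_m=\mu_0+\eps m^2,\qquad \|x\|_\pm^2=\sum_m\mu_m^{\pm1}|x_m|^2,\qquad
\theta=\theta(\la)=\big(\big||\la|-1\big|+\mu_0+\sqrt\eps\big)^{1/2}.
\]
Note that $\mu_m\ge\eps(1+m^2)$.

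\begin{proposition}\label{prop:key}
Let $\la\in\R$ and $\|w\|_+<\infty$. Put
\[
r_m=w_{m+1}+w_{m-1}-2\la b_m^{-1}w_m,\qquad \cD=\|w\|_+^2+\|r\|_-^2 .
\]
Then
\begin{equation}\label{eq:key1}
\sqrt\eps\,\|w\|^2\lesssim\cD,\qquad \al\sum_mK_m|w_m|^2\lesssim\theta^{-1}\cD .
\end{equation}
If $b\equiv1$, then also
\begin{equation}\label{eq:key2}
\al\sum_mK_m|w_{m+1}-w_{m-1}|^2\lesssim\theta\,\cD .
\end{equation}
\end{proposition}

We begin with some reductions. By taking real and imaginary parts, we may assume that $w$ is real. The substitution $(\la,w_m)\mapsto(-\la,(-1)^mw_m)$ lets us assume $\la\ge0$. With $p_m=w_{m+1}-w_m$ and $q_m=2\la(b_m^{-1}-1)\ge0$, we have
\begin{equation}\label{eq:rec}
p_m-p_{m-1}+2(1-\la)w_m=q_mw_m+r_m .
\end{equation}
Multiplying by $w_m$ and summing by parts gives
\begin{equation}\label{eq:lag}
\|p\|^2+2(\la-1)\|w\|^2\le\|r\|_-\|w\|_+\le\cD .
\end{equation}
Since $\al\sum_mK_m\le1+\pi$ and $\al K_m\le 1/(2|m|)$, any sequence $x$ and any $N>0$ satisfy
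\begin{equation}\label{eq:K}
\al\sum_mK_m|x_m|^2\lesssim\max_{|m|\le N}|x_m|^2+N^{-1}\|x\|^2 .
\end{equation}
The Cauchy-Schwarz inequality shows that
\begin{equation}\label{eq:r}
\sum_{|m|\le3N}|r_m|\lesssim(\theta\cD)^{1/2}\qquad\text{whenever }N\ge\tfrac12\text{ and }N(\mu_0+\eps N^2)\le\theta .
\end{equation}
Finally, $K_{m+1}\le3K_m$, so it is enough to prove \eqref{eq:key2} with $p_m$ in place of $w_{m+1}-w_{m-1}$.

\subsection{The case $\la\ge1-\mu_0-\sqrt\eps$}
The identity $\|w\|^2=-\sum_m(m+1)p_m(w_{m+1}+w_m)$ gives $\sqrt\eps\|w\|^2\le3\|p\|\cD^{1/2}$. Hence, by \eqref{eq:lag},
\[
\|p\|^2\le\cD+2(\mu_0+\sqrt\eps)\|w\|^2\le3\cD+6\|p\|\cD^{1/2}.
\]
It follows that $\|p\|^2+\sqrt\eps\|w\|^2\lesssim\cD$. Using \eqref{eq:lag} once more if $\la>1$, we get
\begin{equation}\label{eq:ell}
\|p\|^2+\theta^2\|w\|^2\lesssim\cD .
\end{equation}
Since $\sup_nw_n^2\le2\|w\|\|p\|\lesssim\theta^{-1}\cD$, this proves \eqref{eq:key1}.

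Now let $b\equiv1$. If $\theta\ge1$, then \eqref{eq:key2} follows from \eqref{eq:ell} and $\al K_m\le1$. If $\theta<1$, take $N=1/\theta$, for which \eqref{eq:r} applies. Choose $|j|\le N$ with $p_j^2\le\|p\|^2/N$. Summing \eqref{eq:rec} between $j$ and $n$, we find for $|n|\le N$ that
\[
|p_n|\le|p_j|+\sum_{|m|\le N}\big(|r_m|+2\theta^2|w_m|\big)
\lesssim\theta^{1/2}\|p\|+(\theta\cD)^{1/2}+\theta^{3/2}\|w\|\lesssim(\theta\cD)^{1/2}.
\]
Then \eqref{eq:K} and \eqref{eq:ell} give \eqref{eq:key2}.

\subsection{The case $0\le\la<1-\mu_0-\sqrt\eps$}
Here $1-\la\le\theta^2\le2(1-\la)\le2$. Define $N>0$ by
\[
N(\mu_0+\eps N^2)=\theta .
\]
As $\mu_0+\eps\theta^{-2}\le\mu_0+\sqrt\eps\le\theta^2$, we have $N\ge1/\theta>\frac12$. Set
\[
\ell=\Big\lfloor\frac1{2\theta}\Big\rfloor\le N,\qquad w_*=\max_{|m|\le N}|w_m|,\qquad B^2=\frac{\theta^2}{N}\|w\|^2+\theta\cD .
\]

{\bf Step 1.} The range $\ell\le|n|\le N$.\smallskip

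Write $\la=\cos\vartheta$ and $\zeta_m=w_{m+1}-e^{i\vartheta}w_m$. Then
\[
|\zeta_m|^2=\la p_m^2+(1-\la)(w_m^2+w_{m+1}^2),\qquad \zeta_m-e^{-i\vartheta}\zeta_{m-1}=q_mw_m+r_m .
\]
The first identity shows that $\theta|w_m|$ and $|p_m|$ are at most $\sqrt2|\zeta_m|$. Together with \eqref{eq:lag} and $N^{-1}\le\theta$, it also gives
\[
N^{-1}\|\zeta\|^2\le N^{-1}(\cD+4\theta^2\|w\|^2)\le4B^2 .
\]
The interval $[N,3N]$ contains at least $N$ integers, so one of them, say $j$, satisfies $|\zeta_j|\le2B$. By the second identity and \eqref{eq:adm},
\[
|\zeta_{m-1}|\le\Big(1+\frac{\sqrt2\,q_m}{\theta}\Big)|\zeta_m|+|r_m|,\qquad
\sum_{m>\ell}q_m\le\sum_{m>\ell}\frac2{m^2}\le\frac4{\ell+1}\le8\theta .
\]
Iterating downward from $j$ and using \eqref{eq:r}, we obtain
\begin{equation}\label{eq:zeta}
|\zeta_n|\le e^{8\sqrt2}\Big(|\zeta_j|+\sum_{|m|\le3N}|r_m|\Big)\lesssim B\qquad\text{for }\ell\le n\le N .
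\end{equation}
The hypotheses are invariant under $m\mapsto-m$, so $\theta|w_n|\lesssim B$ for $\ell\le|n|\le N$. If $b\equiv1$, then $q=0$, and \eqref{eq:zeta} holds for all $|n|\le N$.\smallskip

{\bf Step 2.} The range $|n|<\ell$.\smallskip

We may assume $\ell\ge1$. Let $w^\circ=\max_{|m|\le\ell}|w_m|$. Because $b_m\le1$, we have $|w_{m+1}|+|w_{m-1}|\ge2\la|w_m|-|r_m|$. Thus
\[
2|w_m|-|w_{m+1}|-|w_{m-1}|\le2\theta^2w^\circ+|r_m|\qquad\text{for }|m|<\ell .
\]
The Dirichlet Green function of the second difference on $\{-\ell,\dots,\ell\}$ is
\[
G(n,m)=\frac{(\ell+\min(n,m))(\ell-\max(n,m))}{2\ell}.
\]
It satisfies $0\le G\le\ell/2$ and $\sum_mG(n,m)\le\ell^2/2$. Therefore
\[
w^\circ\le\max\big(|w_\ell|,|w_{-\ell}|\big)+\theta^2\ell^2w^\circ+\frac\ell2\sum_{|m|<\ell}|r_m| .
\]
Since $\theta\ell\le\frac12$, Step 1 and \eqref{eq:r} give $\theta w^\circ\lesssim B$. Hence $\theta w_*\lesssim B$, that is,
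\begin{equation}\label{eq:sup}
\theta w_*^2\lesssim\frac\theta N\|w\|^2+\cD .
\end{equation}

{\bf Step 3.} Absorption.\smallskip

Let $\eta\in(0,1)$. At most $3\eta N$ integers satisfy $1+m^2\le\eta^2N^2$, and for all the others $\eps N^2\le\eta^{-2}\mu_m$. Since $\eps N^3\le\theta$,
\[
\frac\theta N\|w\|^2=(\mu_0+\eps N^2)\|w\|^2\le(1+\eta^{-2})\cD+3\eta\,\theta w_*^2 .
\]
For a small fixed $\eta$, this and \eqref{eq:sup} imply
\[
\theta w_*^2+\frac\theta N\|w\|^2\lesssim\cD,\qquad\text{and so}\qquad B^2\lesssim\theta\cD .
\]
We have $(\theta/N)^3\ge(\theta/N)^2\eps N^2=\eps\theta^2\ge\eps^{3/2}$, which gives the first bound in \eqref{eq:key1}. The second follows from \eqref{eq:K}. If $b\equiv1$, then \eqref{eq:K} and Step 1 give $\al\sum_mK_m|\zeta_m|^2\lesssim B^2$, and \eqref{eq:key2} follows. This proves Proposition~\ref{prop:key}.\qed

\section{Space-time bounds and semigroup bounds}

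\subsection{Space-time bounds}
For $f:\R\to\ell^2$ define
\[
[f]_b^2=\int_\R\big(\|f\|_+^2+\|(\pa_s+iJb)f\|_-^2\big)\,ds .
\]
We write $[f]_1$ when $b\equiv1$.

\begin{lemma}\label{lem:emb}
If $[f]_b$ and $[h]_1$ are finite, then for every $T>0$
\begin{equation}\label{eq:emb}
\sqrt\eps\int_\R\|f\|^2ds\lesssim[f]_b^2,\qquad
\Big|\int_0^T\langle\sin Y\,Kf,h\rangle\,ds\Big|\lesssim\al^{-1}[f]_b[h]_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cF f(\la)=\int e^{i\la s}f(s)\,ds$, and apply Proposition~\ref{prop:key} to $w=b\,\cF f(\la)$. Here $r=-2i\cF[(\pa_s+iJb)f](\la)$, so $\int\cD\,d\la\lesssim[f]_b^2$ by Plancherel's theorem. As $b\ge b_*$, integrating \eqref{eq:key1} in $\la$ gives the first bound, and also
\[
\sum_mK_m\int\theta\,|\cF f_m|^2d\la\lesssim\al^{-1}[f]_b^2 .
\]
By Lemma~\ref{lem:cut}, this remains true with $\one_{[0,T]}f_m$ in place of $f_m$. In the same way, \eqref{eq:key2} shows that $d_m=h_{m+1}-h_{m-1}$ satisfies
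\[
\sum_mK_m\int\theta^{-1}|\cF d_m|^2d\la\lesssim\al^{-1}[h]_1^2 .
\]
The $m$th coefficient of $\sin Y\,h$ is $\frac i2d_m$. Hence the integral in the second bound is, in modulus, at most
\[
\sum_mK_m\int|\cF(\one_{[0,T]}f_m)|\,|\cF d_m|\,d\la,
\]
and the Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Semigroup bounds}
Let $\mu$ be the diagonal operator with entries $\mu_m$. Solutions on $[0,T]$ are understood in the energy class, meaning that $f\in C([0,T];\ell^2)$ and $\|f\|_+\in L^2(0,T)$. Since $Jb$ is bounded, the equations below are well posed in this class.

\begin{proposition}\label{prop:scalar}
There is $c_0\in(0,1)$, depending only on $k_f$, with the following property. Let $\eps\le c_0^2$, $\sigma=c_0\sqrt\eps$, $\mu_0\ge\sigma$ and $0\le\tau\le2\sigma$. If
\begin{equation}\label{eq:f}
(\pa_s+\mu-\tau+iJb)f=F\qquad\text{on }[0,T],
\end{equation}
then $f$ has an extension to $\R$ such that
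\[
\sup_{[0,T]}\|f\|^2+[f]_b^2\lesssim I:=\|f(0)\|^2+\int_0^T\|F\|_-^2\,ds .
\]
\end{proposition}

\begin{proof}
Note that $\mu_0\ge\sigma\ge\eps$, so Lemma~\ref{lem:emb} is available. Pair \eqref{eq:f} with $bf$ and take the real part. The transport term disappears because $J$ is symmetric. Regarding $F+\tau f$ as the source, and using $\|\tau f\|_-^2\le4\sigma\|f\|^2$, we get
\[
\sup_{[0,T]}\|f\|^2+\int_0^T\big(\|f\|_+^2+\|(\pa_s+iJb)f\|_-^2\big)ds\lesssim I+\sigma\int_0^T\|f\|^2ds .
\]
Extend $f$ continuously by solving $(\pa_s+\mu+iJb)f=0$ forward from $s=T$ and $(\pa_s-\mu+iJb)f=0$ backward from $s=0$. Both problems are dissipative in the direction in which they are solved. By the same energy estimate, they contribute at most $C\|f(T)\|^2+C\|f(0)\|^2$ to $[f]_b^2$. Now \eqref{eq:emb} gives
\[
\sup_{[0,T]}\|f\|^2+[f]_b^2\le CI+Cc_0[f]_b^2,
\]
with $C$ independent of $c_0$. Choose $c_0$ so that $Cc_0\le\frac12$.
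\end{proof}

\begin{proposition}\label{prop:coupled}
In the setting of Proposition~\ref{prop:scalar}, suppose also that $|\kappa|\le\al$ and
\[
(\pa_s+\mu-\tau+iJ)g=-i\kappa\sin Y\,Kf+G\qquad\text{on }[0,T].
\]
Then
\[
\sup_{[0,T]}\|g\|^2+\int_0^T\|g\|_+^2ds\lesssim I':=I+\|g(0)\|^2+\int_0^T\|G\|_-^2\,ds .
\]
\end{proposition}

\begin{proof}
As $T$ may be decreased, it suffices to bound $E^2=\|g(T)\|^2+\int_0^T\|g\|_+^2ds$. Let $h$ solve the backward problem
\[
(-\pa_s+\mu-\tau-iJ)h=\mu g,\qquad h(T)=g(T).
\]
The map $h_m(s)\mapsto\overline{h_m(T-s)}$ preserves $[h]_1$ and turns this problem into \eqref{eq:f} with $b\equiv1$. Since $\|\mu g\|_-=\|g\|_+$, Proposition~\ref{prop:scalar} provides an extension with $\|h(0)\|+[h]_1\lesssim E$. Integrating $\frac d{ds}\langle g,h\rangle$ over $[0,T]$, we obtain
\[
E^2=\langle g(0),h(0)\rangle+\int_0^T\langle G,h\rangle\,ds-i\kappa\int_0^T\langle\sin Y\,Kf,h\rangle\,ds .
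\]
By \eqref{eq:emb} and Proposition~\ref{prop:scalar}, the last term is $\lesssim[f]_b[h]_1\lesssim I^{1/2}E$ in modulus. Thus $E^2\lesssim(I')^{1/2}E$.
\end{proof}

\section{Enhanced dissipation of the linearized Navier-Stokes equations}\label{sec:lin}

We return to the notation of Section~\ref{sec:red} and prove Theorem~\ref{thm:L} with $c_2=c_3=c_0$. By \eqref{eq:scales}, we have $\eps\le c_0^2$, and $\sigma=c_0\sqrt\eps$ satisfies $(\sigma+\eps\al^2)s=at$.

\subsection{The case $\al>1$}
The pair $e^{(\sigma+\eps\al^2)s}(f,g)$ solves the equations of Propositions~\ref{prop:scalar} and~\ref{prop:coupled} with
\[
b=1-K,\qquad \mu_0=\sigma,\qquad \tau=2\sigma,\qquad F=G=0 .
\]
Hence $e^{at}\|f\|\lesssim\|f(0)\|$ and $e^{at}\|g\|\lesssim\|g(0)\|+\|f(0)\|$. As $g=k_1\hat\om_2$, this is part 1 of the theorem.

\subsection{The case $\al=1$}
Now $k_3=0$, so $\kappa=0$, and the bound for $\hat\om_2$ is Proposition~\ref{prop:scalar} with $b\equiv1$. In the equation for $f$ we have $b_m=m^2/(1+m^2)$. Since $b_0=0$, the coefficients with $m>0$ form a closed system, as do those with $m<0$. The odd sequences $f_m^\pm=\sgn(m)f_{\pm|m|}$ solve the same equation with $b_0$ replaced by $1$, and this modified $b$ is admissible. Proposition~\ref{prop:scalar} therefore gives $e^{at}\|\mathbb Q_1f\|\lesssim\|\mathbb Q_1f(0)\|$.

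It remains to estimate the mean $f_0$. Fix $T>0$. For $m\ne0$ put
\[
w_m=b_m\int_0^Te^{\eps s}f_m\,ds,\qquad F_m=f_m(0)-e^{\eps T}f_m(T),
\]
and let $w_0=F_0=0$. We have just shown that $\|F\|\lesssim\|\mathbb Q_1f(0)\|$. Integrating the equation in time gives
\begin{gather}
e^{\eps T}f_0(T)=f_0(0)-\tfrac i2(w_1+w_{-1}),\label{eq:mean}\\
\eps(1+m^2)w_m+\tfrac i2(w_{m+1}+w_{m-1})=F_m\qquad(m\ne0).\label{eq:stat}
\end{gather}
Let $N=\lceil\eps^{-1/3}\rceil$, $w_*=\max_{|m|\le N}|w_m|$ and $E^2=\eps\sum_m(1+m^2)|w_m|^2$. Pairing \eqref{eq:stat} with $w$ and taking the real part, we find
\[
E^2\le\|F\|\|w\|\lesssim\|F\|\big(N^{1/2}w_*+N^{-1}\eps^{-1/2}E\big)\lesssim N^{1/2}\|F\|(w_*+E).
\]
Given $1\le n\le N$, there are $N$ integers $j\in(N,3N]$ with the same parity as $n$. One of them satisfies $|w_j|^2\le N^{-3}\eps^{-1}E^2\le E^2$. Using \eqref{eq:stat} to move from $j$ to $n$ in steps of two, we get
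\[
|w_n|\le|w_j|+2\sum_{m=1}^{3N}\big(|F_m|+\eps(1+m^2)|w_m|\big)\lesssim E+N^{1/2}\|F\| .
\]
The same holds for negative $n$, so $w_*\lesssim E+N^{1/2}\|F\|$. With the bound on $E^2$, this yields
\[
w_*\lesssim N^{1/2}\|F\|\lesssim\eps^{-1/6}\|\mathbb Q_1f(0)\| .
\]
Since here $\eps=\nu^2/|\gamma|$ and $\eps s=\nu t$, the last assertion of Theorem~\ref{thm:L} follows from \eqref{eq:mean}.\qed

\section{Nonlinear stability threshold}

In this section $k_f<1$, $c_2=c'=c_0$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Replacing $V(t)$ by $\nu^{-1}V(t/\nu)$ and $\gamma$ by $\gamma/\nu^2$ leaves the statement of Theorem~\ref{thm:NL} unchanged and makes $\nu=1$. We may thus assume
\[
\nu=1,\qquad R:=|\gamma|>c_0^{-2},\qquad \delta:=\|V_0\|_{H^2}\le c_4R^{-3/4}.
\]
By the standard local theory (see, e.g., \cite{Tem}), \eqref{eq:V} has a unique maximal solution
\[
V\in C([0,T^*);H^2)\cap L^2_{\rm loc}([0,T^*);H^3),
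\]
and $\|V(t)\|_{H^2}$ is unbounded if $T^*<\infty$. The mean of $V$ is conserved, since $u'v_2=\dv(uV)$. Fix $T<T^*$.

\subsection{Decay estimates for the nonzero modes}
By \eqref{eq:OSS}, the pair $Z=(\varphi_{\neq},\pa_x\om_2)$ solves the linearized system, with its second equation differentiated in $x$, and with the source
\begin{equation}\label{eq:S}
S=\Big(\pa_y(\pa_x\cN_1+\pa_z\cN_3)-(\pa_x^2+\pa_z^2)\cN_2,\ \ \pa_x(\pa_x\cN_3-\pa_z\cN_1)\Big)_{\neq}.
\end{equation}
Define
\[
\|Z\|_X^2=\sup_{[0,T]}e^{2c_0\sqrt R\,t}\|Z\|^2+\int_0^Te^{2c_0\sqrt R\,t}\big(\sqrt R\,\|Z\|^2+\|\nabla Z\|^2\big)dt .
\]

\begin{proposition}\label{prop:Z}
We have
\[
\|Z\|_X^2\lesssim\|Z(0)\|^2+\int_0^Te^{2c_0\sqrt R\,t}\big\||\nabla|^{-1}S\big\|^2dt .
\]
\end{proposition}

\begin{proof}
Fix $(k_1,k_3)$ with $k_1\ne0$, so that $\al>1$. The weight $e^{c_0\sqrt R\,t}$ equals $e^{\sigma's}$ with $\sigma'=\sigma|k_1|^{-1/2}\le\sigma$. Apply Propositions~\ref{prop:scalar} and~\ref{prop:coupled} to $e^{\sigma's}(f,g)$, with $\mu_0=\sigma+\eps\al^2$ and $\tau=\sigma+\sigma'$. Up to a factor $i$ in the second component, $(F,G)=|A|^{-1}e^{\sigma's}\hat S$. By \eqref{eq:scales},
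\[
ds=|A|\,dt,\qquad |A|\mu_m=c_0|k_1\gamma|^{1/2}+k_1^2+k_3^2+k_f^2m^2 .
\]
This gives the estimate for the mode $(k_1,k_3)$. Now sum over the modes.
\end{proof}

\subsection{Nonlinear estimates}
Let $\bar V=P_0(v_2,v_3)$ and $\tilde V=(\tilde v_2,\tilde v_3)=(v_2,v_3)_{\neq}$, viewed as vector fields in the $(y,z)$ directions. Put $\nabla_h=(\pa_x,\pa_z)$ and
\[
\|\phi\|_h=\|\phi\|+\|\nabla_h\phi\|,\qquad M=\|V\|_{H^2},\qquad M_0=\|\bar V\|_{H^2}+\|Z\| .
\]
Besides $H^2\subset L^\infty$ and the usual product rules in $H^1$ and $H^2$, we use Lemma~\ref{lem:prod}, which states that $\|\phi\psi\|\lesssim\|\phi\|_h\|\psi\|_{H^1}$.

\begin{lemma}\label{lem:BS}
We have
\begin{align*}
\|V_{\neq}\|+\|\tilde v_2\|_{H^2}+\|\pa_xV\|_h+\|\nabla_h\tilde V\|_h&\lesssim\|Z\|,\\
\|\pa_y\pa_xV\|+\|\pa_y\tilde V\|_h+\|\tilde V\|_{L^\infty}&\lesssim\|\nabla Z\| .
\end{align*}
In particular, $\|v_2\|_{H^2}\lesssim M_0$.
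\end{lemma}

\begin{proof}
Incompressibility gives
\[
(\pa_x^2+\pa_z^2)v_1=\pa_z\om_2-\pa_x\pa_yv_2,\qquad (\pa_x^2+\pa_z^2)v_3=-\pa_x\om_2-\pa_z\pa_yv_2 .
\]
Let $\xi=(k_1,\xi_2,k_3)$ be a frequency with $k_1\ne0$, and let $k=(k_1,k_3)$. The Fourier coefficients at $\xi$ then obey
\[
|\xi|^2|v_2(\xi)|+|k|^2|v_3(\xi)|+|k_1||k||v_1(\xi)|\lesssim|Z(\xi)| .
\]
This proves all the $L^2$ bounds. The $L^\infty$ bound follows from the Cauchy-Schwarz inequality, because $\sum_{k_1\ne0}|k|^{-4}|\xi|^{-2}<\infty$.
\end{proof}

\begin{lemma}\label{lem:NL}
With $\bar\cN=P_0(V_{\neq}\cdot\nabla\tilde V)$, we have
\begin{align}
\big\||\nabla|^{-1}S\big\|&\lesssim M\|Z\|+M_0\|\nabla Z\|,\label{eq:N1}\\
\|\nabla\bar\cN\|&\lesssim M\|Z\|+(MM_0)^{1/2}\|\nabla Z\|,\label{eq:N2}\\
\|\nabla\cN\|&\lesssim MM_0+MM_0^{1/3}\|\nabla\Delta V\|^{2/3}.\label{eq:N3}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.} Proof of \eqref{eq:N1}.\smallskip

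By \eqref{eq:S}, it suffices to bound $\pa_x\cN$ and $\pa_z(\cN_2,\cN_3)_{\neq}$ in $L^2$. We have
\[
\pa_x\cN=V\cdot\nabla\pa_xV+\pa_xV\cdot\nabla V,\qquad (\cN_2,\cN_3)_{\neq}=(V\cdot\nabla\tilde V)_{\neq}+\tilde V\cdot\nabla\bar V .
\]
With $\phi=\pa_xV$ or $\phi=\pa_z\tilde V$, the terms that arise are bounded as follows:
\begin{align*}
\|V\cdot\nabla\phi\|&\lesssim\|V\|_{L^\infty}\|\nabla_h\phi\|+\|v_2\|_{L^\infty}\|\pa_y\phi\|,\\
\|\pa_xV\cdot\nabla V\|&\lesssim\|\pa_xV\|_h\|V\|_{H^2},\\
\|\pa_zV\cdot\nabla\tilde V\|&\lesssim\|V\|_{H^2}\|\nabla_h\tilde V\|_h+\|v_2\|_{H^2}\|\pa_y\tilde V\|_h,\\
\|\pa_z(\tilde V\cdot\nabla\bar V)\|&\lesssim\big(\|\pa_z\tilde V\|_h+\|\tilde V\|_{L^\infty}\big)\|\bar V\|_{H^2}.
\end{align*}
By Lemma~\ref{lem:BS}, each right-hand side is $\lesssim M\|Z\|+M_0\|\nabla Z\|$.\smallskip

{\bf Step 2.} Proof of \eqref{eq:N2}.\smallskip

Since $\dv V_{\neq}=0$, we have $\bar\cN=P_0[\pa_y(\tilde v_2\tilde V)+\pa_z(\tilde v_3\tilde V)]$. The products containing $\tilde v_2$ are controlled by $\|\tilde v_2\tilde V\|_{H^2}\lesssim M\|Z\|$. The only other term is $2\tilde v_3\pa_z\tilde v_3$, for which
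\[
\|\nabla(\tilde v_3\pa_z\tilde v_3)\|\lesssim\|V\|_{H^2}\|\pa_z\tilde v_3\|_h+\|\tilde v_3\|_{L^\infty}\|\nabla\pa_z\tilde v_3\| .
\]
Now use Lemma~\ref{lem:BS} and $\|\nabla\pa_z\tilde v_3\|^2\le\|\Delta\tilde v_3\|\|\pa_z^2\tilde v_3\|\lesssim MM_0$.\smallskip

{\bf Step 3.} Proof of \eqref{eq:N3}.\smallskip

The decomposition $\cN=\bar V\cdot\nabla V+V_{\neq}\cdot\nabla V+(P_0v_1)\pa_xV_{\neq}$ gives
\[
\|\cN\|_{H^1}\lesssim MM_0+M\|V_{\neq}\|_{H^2}.
\]
By interpolation, $\|V_{\neq}\|_{H^2}\lesssim\|V_{\neq}\|^{1/3}\|\nabla\Delta V\|^{2/3}$. Finally, $\|V_{\neq}\|\lesssim M_0$ by Lemma~\ref{lem:BS}.
\end{proof}

\subsection{Nonlinear stability}

\begin{proposition}\label{prop:boot}
There is $\eta\in(0,1)$, depending only on $k_f$, such that the bounds
\begin{equation}\label{eq:boot}
M\le\eta R^{1/4},\qquad M_0\le\eta R^{-1/4}\qquad\text{on }[0,T]
\end{equation}
imply $\|Z\|_X+\sup_{[0,T]}M_0\lesssim\delta$ and $\sup_{[0,T]}M\lesssim R\delta$.
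\end{proposition}

\begin{proof}
{\bf Step 1.} Estimate of $Z$.\smallskip

Proposition~\ref{prop:Z}, \eqref{eq:N1} and \eqref{eq:boot} give $\|Z\|_X\lesssim\delta+\eta\|Z\|_X$. Hence $\|Z\|_X\lesssim\delta$ if $\eta$ is small.\smallskip

{\bf Step 2.} Estimate of $M_0$.\smallskip

The field $\bar V$ solves the forced 2D Navier-Stokes equations
\[
\pa_t\bar V-\Delta\bar V+\bar V\cdot\nabla\bar V+\nabla_{y,z}P_0P=-\bar\cN,\qquad \dv\bar V=0 .
\]
By Poincar\'e's inequality, $\|\bar V\cdot\nabla\bar V\|_{H^1}\lesssim M_0\|\nabla\Delta\bar V\|$, and $M_0\le\eta$. For small $\eta$, the $H^2$ energy estimate therefore gives $\frac d{dt}\|\Delta\bar V\|^2\lesssim\|\nabla\bar\cN\|^2$. By \eqref{eq:N2} and \eqref{eq:boot},
\[
\int_0^T\|\nabla\bar\cN\|^2dt\lesssim\|Z\|_X^2\lesssim\delta^2 .
\]
As the mean is conserved, $M_0\lesssim\delta$ on $[0,T]$.\smallskip

{\bf Step 3.} Estimate of $M$.\smallskip

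Apply $\Delta$ to \eqref{eq:V}, pair the result with $\Delta V$, and write $D=\|\nabla\Delta V\|$. The pressure and the term $u\pa_x\Delta V$ do not contribute. Since $\|u\|_{C^2}\lesssim R$, integration by parts gives
\begin{align*}
\big|\langle2u'\pa_y\pa_xV+u''\pa_xV,\Delta V\rangle\big|+\big|\langle\Delta(u'v_2),\Delta v_1\rangle\big|
&\lesssim R\big(\|\pa_xV\|+\|v_2\|_{H^1}\big)D\\
&\lesssim RM_0D .
\end{align*}
With \eqref{eq:N3} and Young's inequality, we obtain
\begin{align*}
\frac12\frac d{dt}\|\Delta V\|^2+D^2&\le C(R+M)M_0D+CMM_0^{1/3}D^{5/3}\\
&\le\frac12D^2+C(R^2+M^2+M^6)M_0^2 .
\end{align*}
Here $M\le R^{1/4}$, $M_0\lesssim\delta$ and $D\ge k_f\|\Delta V\|$. Thus
\[
\frac d{dt}\|\Delta V\|^2+k_f^2\|\Delta V\|^2\lesssim R^2\delta^2 .
\]
Gr\"onwall's inequality and the conservation of the mean yield $M\lesssim R\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:NL}}
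Since $M(0)+M_0(0)\lesssim\delta\le c_4R^{-3/4}$, the inequalities \eqref{eq:boot} hold strictly at $t=0$ if $c_4$ is small. As long as they persist, Proposition~\ref{prop:boot} gives
\[
M\le Cc_4R^{1/4},\qquad M_0\le Cc_4R^{-3/4}.
\]
Choose $c_4$ with $Cc_4\le\eta/2$. By continuity, \eqref{eq:boot} holds on all of $[0,T^*)$, and so $T^*=\infty$. The conclusions of Proposition~\ref{prop:boot}, together with $\|v_2\|_{H^2}\lesssim M_0$, give \eqref{eq:NL1} and \eqref{eq:NL2}.\qed

\section{Appendix}

\subsection{Truncation in time}
The following lemma is a case of the classical weighted inequality for the Hilbert transform \cite{HMW}. We include a direct proof.

\begin{lemma}\label{lem:cut}
Let $\rho(\la)=||\la|-1|+\rho_0$ with $\rho_0>0$. There is an absolute constant $C$ such that, for all $\phi\in L^2(\R)$ and $T>0$,
\[
\int\rho^{1/2}|\cF(\one_{[0,T]}\phi)|^2d\la\le C\int\rho^{1/2}|\cF\phi|^2d\la .
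\]
\end{lemma}

\begin{proof}
The operator $\Pi=\cF\one_{[0,T]}\cF^{-1}$ is an orthogonal projection, and its kernel is bounded by $|\la-\la'|^{-1}$. Since $\rho$ is $1$-Lipschitz, the kernel of $\rho^{1/4}\Pi\rho^{-1/4}-\Pi$ is bounded by $H(\rho(\la),\rho(\la'))$, where
\[
H(r,r')=\frac{|(r/r')^{1/4}-1|}{|r-r'|}.
\]
The function $\rho$ has slope $\pm1$ and takes each value at most four times. As $H$ is homogeneous of degree $-1$, it follows that
\begin{align*}
&\int\big[H(\rho(\la),\rho(\la'))+H(\rho(\la'),\rho(\la))\big]\rho(\la')^{-1/2}d\la'\\
&\qquad\le4\rho(\la)^{-1/2}\int_0^\infty\frac{|r^{-1/4}-1|+|r^{1/4}-1|}{|r-1|\,r^{1/2}}\,dr .
\end{align*}
The last integral converges. By Schur's test with the weight $\rho^{-1/2}$, the operator $\rho^{1/4}\Pi\rho^{-1/4}$ is bounded on $L^2$, uniformly in $\rho_0$ and $T$.
\end{proof}

\subsection{An anisotropic product inequality}

\begin{lemma}\label{lem:prod}
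For functions on $\Omega$,
\[
\|\phi\psi\|_{L^2}\lesssim\big(\|\phi\|_{L^2}+\|\nabla_h\phi\|_{L^2}\big)\|\psi\|_{H^1}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
\|\phi\psi\|_{L^2}\le\|\phi\|_{L^2_yL^4_{x,z}}\|\psi\|_{L^\infty_yL^4_{x,z}}.
\]
For the first factor, use $H^1(\T^2)\subset L^4(\T^2)$. For the second, the embedding $H^1(\Omega)\subset L^6(\Omega)$ gives
\[
\sup_y\int|\psi|^4dx\,dz\lesssim\int_\Omega\big(|\psi|^4+|\psi|^3|\pa_y\psi|\big)\lesssim\|\psi\|_{H^1}^4 .\qedhere
\]
\end{proof}

\end{document}
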